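\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Embedding Hilbert $C_0(X)$-modules by generic compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert and Tikuisis proved that a countably generated Hilbert $C_0(X)$-module embeds into another one whose fibre dimensions are larger by at least $(\dim X-1)/2$, and that the embedding can be prescribed on a closed set. This paper gives a short proof of their theorem in full generality. Over a compact space, the gap in dimension makes a generic compact operator between the modules injective on every fibre, and the polar decomposition of such an operator is an embedding. The proof uses no theory of vector bundles. The same method applies to separable C$^*$-algebras whose irreducible representations are finite dimensional.
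\end{abstract}

\maketitle

\section{Introduction}

A Hilbert module over $C_0(X)$ can be pictured as a vector bundle over $X$ whose fibre dimension is allowed to jump, and to be infinite. The question of when one such module embeds in another is a refinement of the question of Cuntz comparison, and through the Cuntz semigroup it bears on the classification of C$^*$-algebras.

The subject of this paper is the embedding theorem of Robert and Tikuisis \cite[Theorem 3.2]{RT}. Let $X$ be a finite dimensional locally compact Hausdorff space, let $Y\subseteq X$ be closed (possibly empty), and let $M,N$ be countably generated Hilbert $C_0(X)$-modules whose fibres satisfy
\[ \dim N|_x \geq \dim M|_x+\frac{\dim X-1}{2}\quad\text{for all } x\in X\setminus Y. \]
The theorem says that every embedding of $M|_Y$ into $N|_Y$ extends to an embedding of $M$ into $N$. We reprove it as Theorem \ref{Embedding}. As in \cite{RT}, the fibre dimensions may be unbounded or infinite, and $X$ need not be metrizable or $\sigma$-compact.

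For vector bundles the result is classical, and the relative form can be found in \cite[Proposition 1]{Dupre} and \cite[Proposition 4.2]{Phillips}. Dupr\'e treated a further special case in \cite[Proposition 7]{Dupre}, and Toms \cite{Toms} derived the weaker conclusion of Cuntz subequivalence from such a gap in rank. The only proof of the full theorem that we know of is the one in \cite{RT}. Like Toms's argument, it starts from the relative theorem for bundles. It presents each module by a rank-ordered family of projections, develops lemmas for shrinking and extending these families, and then builds the embedding piece by piece in three nested inductions.

Here we look for an injective operator instead of an isometry. The advantage is that compact operators form a Banach space, on which restriction to a closed set is an open map. Hence generic conditions over countably many compact sets can all be met at once, however the sets overlap, and nothing has to be glued. In Proposition \ref{Generic} we show that, over a compact space, a generic compact operator from $M$ to $N$ is injective on every fibre. Infinite dimensional fibres are handled by the observation that an operator of finite rank involves only a finitely generated submodule. Apart from the basic properties of Hilbert modules, the proof uses Baire's theorem, the open mapping theorem and the definition of covering dimension. In particular, the theorem for bundles is a consequence of the argument and not an input to it.

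The individual tools are well known. Category arguments are the standard way to embed finite dimensional spaces in Euclidean space \cite[Chapter V]{HW}. Lemma \ref{Nonvanishing} is the usual upper bound for the stable rank of $C(X)$ \cite{Vaserstein,Rieffel}, and for free modules Lemma \ref{Independent} is its familiar version for rectangular matrices (see \cite[Section 6]{Rieffel} and \cite{Achigar}). Our passage from countably many closed sets to their union is parallel to the countable sum theorem for stable rank of Brown and Pedersen \cite[Theorem 2.12]{BP}. Obtaining an isometry from an operator with dense range is the device in Mingo and Phillips's proof of the stabilization theorem \cite{MP}; see also \cite[Proposition 3.8]{Lance}, \cite[Section 2.1]{RT} and \cite[Theorem 3.6]{BL}. What we add is Proposition \ref{Generic} and the deduction of the embedding theorem from it.

Section \ref{Prelim} fixes notation and records the standard facts that we need. The theorem is proved in Section \ref{Main}. Section \ref{Further} recovers the subhomogeneous version of the theorem \cite[Corollary 3.4]{RT} for a larger class of algebras. The classification results that \cite{RT} goes on to obtain with the help of the embedding theorem are not treated here.

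\section{Preliminary definitions and results}\label{Prelim}

\subsection{\texorpdfstring{Hilbert $C_0(X)$-modules and compact operators}{Hilbert Co(X)-modules and compact operators}}
Our reference for Hilbert modules is \cite{Lance}. Inner products are linear in the second variable. A set generates a Hilbert module if it lies in no proper closed submodule. An embedding is a module map that preserves inner products; it need not have an adjoint. For a space, $\dim$ means covering dimension, which does not increase on passing to a closed subset.

Let $X$ be locally compact Hausdorff and let $M,N$ be Hilbert $C_0(X)$-modules. For $F\subseteq X$ closed, $M|_F$ is the Hilbert $C_0(F)$-module $M/MC_0(X\setminus F)$, and $\xi|_F$ is the image in it of $\xi\in M$. When $F=\{x\}$ we get a Hilbert space $M|_x$ and a vector $\xi(x)$. We have $\ip{\xi(x)}{\zeta(x)}=\ip{\xi}{\zeta}(x)$, and so $\|\xi\|=\sup_x\|\xi(x)\|$. The set of points where given elements $\xi_1,\dots,\xi_m$ are linearly independent is open, since it is the set where their Gram determinant is positive.

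The Banach space $K(M,N)$ of compact operators is the closed span of the maps
\[ \theta_{\eta,\xi}\colon\zeta\mapsto\eta\ip{\xi}{\zeta}\qquad(\xi\in M,\ \eta\in N). \]
Taking adjoints is an isometry of $K(M,N)$ onto $K(N,M)$, with $\theta_{\eta,\xi}^*=\theta_{\xi,\eta}$. We write $K(M)$ for $K(M,M)$. A bounded module map $T\colon M\to N$ induces maps $T|_F\colon M|_F\to N|_F$ and $T_x\colon M|_x\to N|_x$. The restriction map
\begin{equation}\label{Restriction}
K(M,N)\to K(M|_F,N|_F)\quad\text{is surjective,}
\end{equation}
because it is a corner of the $*$-homomorphism $K(M\oplus N)\to K(M|_F\oplus N|_F)$, whose range is closed and contains every $\theta_{\eta,\xi}$.

Let us call $T$ \emph{fibrewise injective} if $T_x$ is injective for every $x\in X$.

\begin{lemma}\label{Polar}
Let $T\in K(M,N)$.

(i) $T$ is fibrewise injective if and only if $T^*N$ is dense in $M$.

(ii) If $T$ is fibrewise injective, there is an embedding $V\colon M\to N$ with $V|T|=T$.
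\end{lemma}

\begin{proof}
(i) $T_x$ is injective exactly when $T_x^*$ has dense range, which gives the ``if'' part. For the converse, let $\xi\in M$ and $\epsilon>0$. Every point has a neighbourhood on which $\|(\xi-T^*\eta)(\cdot)\|<\epsilon$ for some $\eta\in N$. Cover the compact set $C=\{x\mid\|\xi(x)\|\geq\epsilon\}$ by finitely many such open sets $U_j$, with corresponding elements $\eta_j$. Take $\lambda_j\in C_c(U_j)^+$ whose sum is at most $1$ and equals $1$ on $C$. Then $\|\xi-T^*\sum_j\eta_j\lambda_j\|\leq\epsilon$.

(ii) We have $\ip{|T|\xi}{|T|\zeta}=\ip{T\xi}{T\zeta}$. So the self-adjoint operator $|T|\in K(M)$ is fibrewise injective, and by (i) its range is dense. The map $|T|\xi\mapsto T\xi$ therefore extends to an embedding of $M$.
\end{proof}

\subsection{Generic properties}
A property holds for \emph{generic} elements of a Banach space if it holds on a countable intersection of dense open sets. Countably many generic properties hold simultaneously for generic elements, and by Baire's theorem a generic property holds on a dense set. We will repeatedly use the following principle.
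\begin{itemize}
\item[$(*)$] Under a continuous affine surjection between Banach spaces, the preimage of a dense open set is dense and open. Hence generic properties pull back to generic properties.
\end{itemize}
This holds because such a surjection is an open map.

Covering dimension enters only through the next lemma.

\begin{lemma}\label{Nonvanishing} (cf.\ \cite[Proposition 1.7]{Rieffel})
Let $k\geq1$ and let $L$ be a compact Hausdorff space with $\dim L<2k$. The nowhere vanishing maps form a dense open subset of $C(L,\C^k)$.
\end{lemma}

\begin{proof}
Openness is clear. Given $g\in C(L,\C^k)$ and $\epsilon>0$, take a finite cover of $L$ by nonempty open sets $U_j$, such that each $g(U_j)$ has diameter less than $\epsilon$ and each point lies in at most $2k$ of the sets. Choose $v_j\in\C^k=\R^{2k}$ within $\epsilon$ of $g(U_j)$, in such a way that any $2k$ or fewer of the $v_j$ are linearly independent over $\R$. (Choose them in turn, each time avoiding finitely many proper subspaces.) If $(\lambda_j)$ is a partition of unity subordinate to $(U_j)$, then $\sum_j\lambda_jv_j$ vanishes nowhere and is within $2\epsilon$ of $g$.
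\end{proof}

\section{Generic injectivity and the embedding theorem}\label{Main}

We first put finitely many elements of $N$ in general position. We then do the same for operators into $N$, and finally impose the prescribed values on $Y$. In inequalities between dimensions, $\infty\geq\infty$ counts as true.

\begin{lemma}\label{Independent}
Let $X$ be a compact Hausdorff space with $\dim X\leq d<\infty$. Let $m\geq0$ be an integer and let $N$ be a Hilbert $C(X)$-module with $\dim N|_x\geq m+(d-1)/2$ for all $x$. The $m$-tuples that are linearly independent at every point of $X$ form a dense open subset of $N^m$.
\end{lemma}

\begin{proof}
The set is open, since it is defined by the invertibility of the Gram determinant in $C(X)$. We prove density by induction on $m$, the case $m=0$ being trivial. For the inductive step, it suffices to fix $\eta_1,\dots,\eta_{m-1}$, independent at every point, and to show that a generic $\eta\in N$ lies outside their span at every point.

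Set $k=\lceil(d+1)/2\rceil$, so that $d<2k$ and $\dim N|_x\geq m-1+k$. Given $x\in X$, we can append $k$ elements of $N$ to the list $\eta_1,\dots,\eta_{m-1}$ so that it stays independent at $x$, and hence on a compact neighbourhood $L$ of $x$. The Gram--Schmidt process then gives orthonormal $e_1,\dots,e_k\in N|_L$ that are orthogonal to each $\eta_i|_L$. The map
\[ N\to C(L,\C^k),\qquad \eta\mapsto\big(\ip{e_j}{\eta|_L}\big)_{j=1}^k, \]
is surjective, as it sends any lift of $\sum_je_jg_j$ to $(g_j)_j$. By Lemma \ref{Nonvanishing} and $(*)$, the image of a generic $\eta$ vanishes nowhere. Such an $\eta$ is outside the span of the $\eta_i$ at every point of $L$. Finitely many of the sets $L$ cover $X$, so we are done.
\end{proof}

\begin{prop}\label{Generic}
Let $X$ be a compact Hausdorff space with $\dim X\leq d<\infty$. Let $M,N$ be Hilbert $C(X)$-modules, with $M$ countably generated, such that
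\[ \dim N|_x\geq\dim M|_x+\frac{d-1}{2}\quad\text{for all }x\in X. \]
Then a generic $T\in K(M,N)$ is fibrewise injective.
\end{prop}

\begin{proof}
\emph{Case 1.} Suppose that $M$ has finitely many generators $\xi_1,\dots,\xi_r$. For a nonempty set $I\subseteq\{1,\dots,r\}$ and an integer $n\geq1$, consider the compact set
\[ L=L_{I,n}=\big\{x\in X\mid\det\big(\ip{\xi_i}{\xi_j}(x)\big)_{i,j\in I}\geq1/n\big\}. \]
By inverting the Gram matrix over $L$ and lifting, we find $\zeta_i\in M$ with $\ip{\zeta_i}{\xi_j}=\delta_{ij}$ on $L$, for $i,j\in I$. The map
\[ K(M,N)\to(N|_L)^I,\qquad T\mapsto\big((T\xi_i)|_L\big)_{i\in I}, \]
is therefore surjective, as it sends $\sum_i\theta_{\eta_i,\zeta_i}$ to $(\eta_i|_L)_i$. For $x\in L$ we have $\dim M|_x\geq|I|$, so Lemma \ref{Independent} applies to $N|_L$ with $m=|I|$. By $(*)$, for generic $T$ the vectors $T_x\xi_i(x)$, $i\in I$, are independent at every $x\in L$.

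A generic $T$ has this property for all of the countably many pairs $(I,n)$. If $M|_x\neq0$, then some subfamily $(\xi_i(x))_{i\in I}$ is a basis of $M|_x$, and $x\in L_{I,n}$ for large $n$. So $T_x$ takes a basis to an independent family, and is injective.

\emph{Case 2.} Now let $M$ have generators $\xi_1,\xi_2,\dots$. For $i,n\geq1$, the set
\[ G_{i,n}=\big\{T\in K(M,N)\mid\|\xi_i-T^*\eta\|<1/n\text{ for some }\eta\in N\big\} \]
is open. If $T$ lies in all of these sets then $T^*N$ is dense in $M$, and $T$ is fibrewise injective by Lemma \ref{Polar} (i). It remains to show that $G_{i,n}$ is dense. For this it is enough to approximate a finite sum $R=\sum_{j=1}^r\theta_{\eta_j,\zeta_j}$ to within a given $\epsilon>0$.

Let $M'\subseteq M$ be the closed submodule generated by $\xi_i,\zeta_1,\dots,\zeta_r$, and let $R'\in K(M',N)$ be given by the same sum as $R$. Since $M'|_x$ sits isometrically in $M|_x$, Case 1 applies to $M'$ and $N$. It gives a fibrewise injective $S\in K(M',N)$ with $\|S-R'\|<\epsilon$. Composing with the inclusion of $M'$ in $M$ identifies $K(N,M')$ isometrically with a subspace of $K(N,M)$, and identifies $(R')^*$ with $R^*$. So there is $T\in K(M,N)$ with $T^*=S^*$, and $\|T-R\|<\epsilon$. By Lemma \ref{Polar} (i), $T^*N=S^*N$ is dense in $M'$, which contains $\xi_i$. Hence $T\in G_{i,n}$.
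\end{proof}

\begin{thm}\label{Embedding} (\cite[Theorem 3.2]{RT})
Suppose that $X$ is locally compact, Hausdorff and finite dimensional, that $Y\subseteq X$ is closed, and that $M,N$ are countably generated Hilbert $C_0(X)$-modules with
\[ \dim N|_x\geq\dim M|_x+\frac{\dim X-1}{2}\quad\text{for all }x\in X\setminus Y. \]
Then every embedding $\phi\colon M|_Y\to N|_Y$ is the restriction of an embedding $V\colon M\to N$.
\end{thm}

\begin{proof}
Choose generators $\xi_1,\xi_2,\dots$ of $M$, and lifts $\eta_i\in N$ of the elements $\phi(\xi_i|_Y)$. After rescaling each pair $(\xi_i,\eta_i)$, we may assume that $\|\xi_i\|,\|\eta_i\|\leq2^{-i}$. Define $h\in K(M)^+$, $R\in K(M,N)$ and $f\in C_0(X)^+$ by
\[ h=\sum_i\theta_{\xi_i,\xi_i},\qquad R=\sum_i\theta_{\eta_i,\xi_i},\qquad f=\sum_{i,j}\big|\ip{\eta_i}{\eta_j}-\ip{\xi_i}{\xi_j}\big|. \]
Each $h_x$ is injective, since $\ip{v}{h_xv}=\sum_i|\ip{\xi_i(x)}{v}|^2$ and the $\xi_i(x)$ span a dense subspace of $M|_x$. Wherever $f(x)=0$, the assignment $\xi_i(x)\mapsto\eta_i(x)$ extends to a linear isometry $u_x\colon M|_x\to N|_x$, and $R_x=u_xh_x$. This applies to every $x\in Y$, with $u_x=\phi_x$.

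For $n\geq1$, the set $L_n=\{x\mid f(x)\geq1/n\}$ is compact and disjoint from $Y$. Since $f$ is invertible on $L_n$, \eqref{Restriction} shows that the affine map
\[ K(M,N)\to K(M|_{L_n},N|_{L_n}),\qquad D\mapsto(R+fD)|_{L_n}, \]
is surjective. By Proposition \ref{Generic} (with $d=\dim X$), $(*)$ and Baire's theorem, there is a single $D$ for which $T=R+fD$ is fibrewise injective over every $L_n$. At all other points $f(x)=0$, and $T_x=u_xh_x$ is injective there too.

Lemma \ref{Polar} (ii) now gives an embedding $V\colon M\to N$ with $V|T|=T$. For $y\in Y$ we have $T_y=\phi_yh_y$, so that $|T|_y=|T_y|=h_y$ and $V_yh_y=\phi_yh_y$. Being self-adjoint and injective, $h_y$ has dense range. Thus $V_y=\phi_y$ for all $y\in Y$, that is, $V|_Y=\phi$.
\end{proof}

\section{Further remarks}\label{Further}

\subsection{The hypotheses of the theorem}
The proof of Theorem \ref{Embedding} does not use that $N$ is countably generated. Also, $\dim X$ serves only as a bound for the dimensions of the sets $L_n$. It may therefore be replaced by any finite bound for the dimensions of the compact subsets of $X\setminus Y$, and $Y$ may then be infinite dimensional.

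\subsection{Algebras with finite dimensional irreducible representations}
In \cite[Corollary 3.4]{RT}, the theorem is carried over to separable unital subhomogeneous algebras, by induction along a recursive subhomogeneous decomposition. Proposition \ref{Generic} gives this directly, and needs neither a unit nor a bound on the dimensions of the representations. The reduction to trivial pieces of the spectrum is the one that Brown uses to compute stable rank in \cite[Proposition 3.8 and Theorem 3.9]{Brown}.

For a C$^*$-algebra $A$, let $\Prim_n(A)$ be the space of kernels of its irreducible representations on $\C^n$. If $\pi$ is such a representation and $M$ is a Hilbert $A$-module, let $M_\pi$ be the Hilbert space $M\otimes_\pi\C^n$. Its dimension is $\frac1n\dim_\C(M\otimes_\pi\Mat_n)$, which is the quantity used in \cite{RT}.

\begin{cor}
Let $A$ be a separable C$^*$-algebra whose irreducible representations are finite dimensional, and suppose that each $\Prim_n(A)$ is finite dimensional. Let $M,N$ be countably generated Hilbert $A$-modules such that
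\[ \dim N_\pi\geq\dim M_\pi+\frac{\dim\Prim_n(A)-1}{2} \]
for every $n$ and every irreducible representation $\pi$ of dimension $n$. Then there is an embedding of $M$ into $N$.
\end{cor}

\begin{proof}
Let $J_n$ be the intersection of the kernels of the irreducible representations of dimension at most $n$, with $J_0=A$. Then $J_{n-1}/J_n$ is the algebra of $C_0$-sections of a locally trivial $\Mat_n$-bundle over the second countable, locally compact Hausdorff space $\Prim_n(A)$; see \cite[Section 3.6]{Dixmier} and \cite[Theorem 3.2]{Fell}. Cover each $\Prim_n(A)$ by countably many compact sets $L$ over which the bundle is trivial. Each restriction map $J_{n-1}/J_n\to\Mat_n(C(L))$ is a surjection onto a unital algebra, so it extends to $A/J_n$ and gives a surjection $\rho\colon A\to\Mat_n(C(L))$.

Let $M_L=M\otimes_\rho C(L)^n$, and define $N_L$ likewise. These are countably generated Hilbert $C(L)$-modules, whose fibres at $\ker\pi\in L$ are $M_\pi$ and $N_\pi$. The map $T\mapsto T\otimes1$ takes $K(M,N)$ onto $K(M_L,N_L)$, by the argument for \eqref{Restriction} and the Morita equivalence of $\Mat_n(C(L))$ with $C(L)$. By Proposition \ref{Generic} and $(*)$, a generic $T\in K(M,N)$ induces an injective map $M_\pi\to N_\pi$ for every irreducible $\pi$. Fix such a $T$.

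The module $M$ implements a Morita equivalence between $K(M)$ and an ideal of $A$. So every irreducible representation of $K(M)$ is equivalent to its action on some $M_\pi$, and no pure state of $K(M)$ vanishes on $|T|$. Hence $|T|$ is strictly positive, which means that $|T|M$ is dense in $M$ \cite[Lemma 1.3]{MP}. As before, $|T|\xi\mapsto T\xi$ extends to an embedding.
\end{proof}

\end{document}
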